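\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ber}{\mathrm{Ber}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}

\title{Integrality Gaps Determine the Best Price of Anarchy\\ of Decentralized Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a constraint satisfaction problem can be solved by designing a game for its variables, when every agent knows only his own constraints. We consider price of anarchy bounds that survive an arbitrarily small amount of regret, as all smoothness bounds do. For every finite family of cost functions, the best such bound is exactly the integrality gap of the basic LP relaxation. It is achieved by local potential games with a constant number of strategies per agent, in which every better response dynamics stops after linearly many moves. Unconditionally, it cannot be improved by games with pure equilibria and $2^{o(n)}$ strategies per agent, nor by arbitrary games with $2^{o(\sqrt n)}$ strategies. For example, the answer for Max-Cut is $2$, although polynomial time algorithms achieve $1.14$. The lower bound is proved by continuing a planted distribution to complex values of its parameter. For hard covering constraints and exact equilibria, we show that the integrality gap is the best price of anarchy of anonymous local games. These results answer questions of Piliouras, Valla and V\'egh \cite{PVV}.
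\end{abstract}

\section{Introduction}

An approximation algorithm reads the whole input and dictates the whole solution. In a network of self-interested agents, nobody can do either. A designer can only fix the rules of a game, and accept whichever equilibrium the agents reach. A basic question of algorithmic game theory is how much of the theory of approximation survives this change.

\head{Price of Anarchy.}
The price of anarchy is the worst ratio between the social cost of an equilibrium and the optimum. Piliouras, Valla and V\'egh \cite{PVV} constructed local games for vertex cover and $d$-hitting set, the Mafia games, where this ratio is $2$ and $d$. Their agents are the variables of the problem, and their bounds are the integrality gaps of the standard LP relaxations. They asked whether games can match the integrality gap for a broader class of problems, and where the limits of this connection with linear programming lie.

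We show that the connection is an equivalence. Games attain the integrality gap for every constraint satisfaction problem, and they cannot robustly do better without an enormous number of strategies.

Fix a finite label set $D$, an integer $k\ge2$, and a finite family $\Gamma$ of functions $\varphi:D^r\to[0,1]$ with arities $1\le r\le k$. An \emph{instance} $I$ on $n$ agents is a multiset of $|I|$ constraints, so that repetitions serve as weights. A constraint $f$ applies some $\varphi_f\in\Gamma$ to a tuple of distinct agents. Let $I_v$ be the multiset of constraints containing $v$, and $d_v=|I_v|$. An assignment $a\in D^n$ has social cost $\cost_I(a)=\sum_f\varphi_f(a_f)$, with minimum $\OPT(I)$. The \emph{basic LP} gives every agent a distribution $p_v$ on $D$:
\[
\LP(I)=\min_p\sum_f\hat\varphi_f(p_f),\qquad
\hat\varphi(p_1,\dots,p_r)=\min\{\E_\lambda\varphi:\ \lambda\text{ has marginals }p_1,\dots,p_r\}.
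\]

A \emph{decentralized game} specifies the following for every $n$:
\begin{itemize}
\item a finite strategy set $S_v$ for each agent $v$;
\item an outcome rule, mapping each strategy profile $s$ to a lottery over assignments;
\item a cost $c_v(s,I_v)\in[0,d_v]$ for each agent.
\end{itemize}
The essential restriction is that the cost of $v$ depends on the instance only through $I_v$. The rules may use the names and strategies of all agents, and need not be continuous or efficiently computable.

The \emph{regret} of an agent in a mixed profile $\sigma$ is the amount he would save by a best response. We call $\sigma$ a \emph{$\delta$-equilibrium} if the regrets sum to at most $\delta|I|$. This is a weighted form of weak approximate Nash equilibrium \cite{BR}. Let $\cost_I(\sigma)$ be the expected social cost of the outcome.

For $\rho\ge0$ and $\beta\in\mathbb R$, a class of games \emph{achieves} $(\rho,\beta)$ if for every $\eps>0$ there are a game in the class and a $\delta>0$ such that
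\begin{equation}\label{eq:achieve}
\cost_I(\sigma)\le\rho\,\OPT(I)+(\beta+\eps)|I|
\quad\text{for all instances $I$ and $\delta$-equilibria $\sigma$.}
\end{equation}
The pair $(\rho,0)$ expresses price of anarchy $\rho$ for minimization. The pair $(\alpha,1-\alpha)$ expresses that equilibria obtain an $\alpha$ fraction of the maximum welfare $\sum_f(1-\varphi_f)$. A bound proved by smoothness \cite{Rsmooth} deteriorates only linearly in the total regret, so it always has the form (\ref{eq:achieve}). Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\Gamma$, $\rho$ and $\beta$, the following are equivalent.
\begin{enumerate}
\item[(i)] Every instance satisfies $\OPT(I)\le\rho\,\LP(I)+\beta|I|$.
\item[(ii)] $(\rho,\beta)$ is achieved by exact potential games with $O(1)$ strategies per agent, where the cost of an agent depends only on his own and his neighbors' strategies.
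\item[(iii)] $(\rho,\beta)$ is achieved by decentralized games with $2^{o(n)}$ strategies per agent that always have a pure Nash equilibrium.
\item[(iv)] $(\rho,\beta)$ is achieved by decentralized games with $2^{o(\sqrt n)}$ strategies per agent.
\end{enumerate}
\end{theorem}

As an example, the basic LP for Max-Cut always cuts every edge, and its gap is $2$. Hence the ordinary cut game, in which every vertex picks a side, is optimal among all games in (iii) and (iv). None of them approaches the ratio $0.878$ of Goemans and Williamson \cite{GW}. Likewise, the best bound is $d$ for $d$-hitting set with penalties on uncovered hyperedges, the type of social cost studied in \cite{BKPS}.

The exponent in (iii) is optimal for Max-Cut on simple graphs, where our lower bound already holds. Let every vertex name his neighbors, at a cost of $d_v$ if he lies and $0$ otherwise. Output a maximum cut of the graph of edges named by both endpoints. Invented edges only join two liars, so the loss is at most twice the number of true edges meeting a liar. This is at most twice the total regret. Thus $2^n$ strategies give price of anarchy $1$.

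The games of \cite{PVV} have hard constraints and infinitely many strategies, and are analyzed at exact equilibria. They are also \emph{anonymous and local}: the rules for an agent depend only on the shape of a bounded neighborhood. The same threshold appears in that setting.

\begin{theorem}\label{thm:cover}
For every finite family of monotone covering constraints, the infimum of the pure price of anarchy over anonymous local games equals the integrality gap of the basic LP.
\end{theorem}

This includes multi-cover with bounded hyperedges, which was left open in \cite{PVV}, and all $0/1$ covering programs with boundedly many variables per row. It also shows that the factors $2$ and $d$ of the Mafia games are optimal without any complexity assumption. Unlike the Mafia games, our games select the outcome by a lottery, and the agents' costs need not sum to the social cost.

\head{Convergence and Complexity of Dynamics.}
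Convergence of the Mafia games was proved for a specific starting profile and order of moves. The games in Theorem~\ref{thm:main}(ii) need neither: every sequence of improving moves has length $O(|I|)$. If all agents run a no-swap-regret algorithm, the guarantee holds on average after a number of rounds that is independent of the instance.

\subsection{Related work}

The closest lower bounds are due to Roughgarden \cite{Rbarrier}. He observed that a succinct approximate equilibrium is a nondeterministic certificate, so that complexity and communication lower bounds limit the price of anarchy. We start from this observation. Known lower bounds do not supply what it requires here. Computational hardness cannot exclude a ratio that is achievable in polynomial time. A constant number of communicating parties can sample $O(n)$ constraints, whereas we must rule out certificates of $o(n^2)$ bits. Finally, each constraint is known to \emph{all} of its agents. This sharing is powerful: by the sketches of Ahn, Guha and McGregor \cite{AGM}, one randomized message of polylogarithmic length per vertex determines all cuts approximately.

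The basic LP is known to be the threshold for constant time algorithms on bounded degree instances (Yoshida \cite{Yoshida}), and for streaming (Fei, Minzer and Wang \cite{FMW}; Singer, Tulsiani and Velusamy \cite{STV}). From this line of work we take the idea of turning a gap instance into a random and a planted distribution. In its communication problems the constraints are partitioned among the parties. Our analysis of shared constraints is the main new ingredient. Its last step, deducing a lower bound on a polynomial from an upper bound on a complex domain, is classical; see e.g.\ \cite{BE}. LP duality has been used to certify approximate optimality locally in \cite{CPP,EG}, and certificates that tolerate a few rejecting nodes were studied in \cite{FF}.

On the positive side, Li and Marden \cite{LM} designed local games that optimize convex objectives, and D\"utting, Kesselheim and Tardos \cite{DKT} showed that oblivious rounding preserves smoothness of mechanisms. Our games combine a convex potential with oblivious rounding. The two rounding lemmas are variants of arguments of Dalmau, Krokhin and Manokaran \cite{DKM} and of Kumar et al.\ \cite{KMTV}. The use of lifts against anonymous rules goes back to Angluin \cite{Angluin}. Work on optimal utility design, e.g.\ \cite{Gairing,SB}, optimizes the payoffs for given strategy sets. Our lower bound also ranges over all strategy sets and outcome rules.

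\smallskip
Section~\ref{sec:games} constructs the games and bounds their price of anarchy. Section~\ref{sec:lower} proves the matching lower bounds. Section~\ref{sec:dyn} treats dynamics, and Section~\ref{sec:concl} lists open problems.

\section{The Lottery games and Price of Anarchy bounds}\label{sec:games}

\subsection{Constraint satisfaction}\label{sec:csp}

Assume that $(\rho,\beta)$ satisfies Theorem~\ref{thm:main}(i). Let $q=|D|$ and fix a positive integer $L$. Let $\Delta$ be the set of distributions on $D$, and $\Delta_L$ the set of those whose probabilities are multiples of $1/L$. For $p_1,\dots,p_r\in\Delta$, write $\varphi(p_1,\dots,p_r)$ for the expectation of $\varphi$ under independent labels.

\begin{lemma}\label{lem:round}
There is a finitely supported random map $R:\Delta_L\to\Delta$ such that for all $\varphi\in\Gamma$ and $p\in\Delta_L^r$,
\[
\E\,\varphi(R(p_1),\dots,R(p_r))\le\rho\,\hat\varphi(p)+\beta .
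\]
\end{lemma}

\begin{proof}
For each of the finitely many pairs $\tau=(\varphi,p)$ and each map $R$, let
$e_\tau(R)=\varphi(R(p_1),\dots,R(p_r))-\rho\hat\varphi(p)-\beta$.
The vectors $e(R)$ form a compact set. Suppose that no convex combination of them is nonpositive. By separation, perturbation and scaling, there are integers $w_\tau\ge0$ with $\sum_\tau w_\tau e_\tau(R)\ge1$ for every $R$.

Take the agent set $\Delta_L\times[N]$. For each $\tau$ and each of the $N'$ tuples $(t_1,\dots,t_k)$ of distinct elements of $[N]$, place $w_\tau$ copies of $\varphi$ on $(p_1,t_1),\dots,(p_r,t_r)$. This instance has $N'\sum w_\tau$ constraints, and LP value at most $N'\sum w_\tau\hat\varphi(p)$.

Let $R(p)$ be the empirical distribution of the labels on $\{p\}\times[N]$ in an optimal assignment. Sampling $k$ indices with and without replacement differ by at most $k^2/N$ in total variation. So (i) gives $\sum w_\tau e_\tau(R)\le(k^2/N)\sum w_\tau$, a contradiction for large $N$.
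\end{proof}

\head{Game definition.}
We smooth the convex function $\hat\varphi$ by taking its Moreau envelope,
\[
\varphi^L(p)=\min_{p'\in\Delta^r}\Big\{\hat\varphi(p')+\tfrac{\sqrt L}{2}\|p-p'\|_2^2\Big\}.
\]
As is standard, $\varphi^L$ is convex and its gradient is $\sqrt L$-Lipschitz. Coupling the coordinates gives $\hat\varphi(p)\le\hat\varphi(p')+\sum_j\frac{\sqrt q}{2}\|p_j-p'_j\|_2$. Since $\frac{\sqrt q}2s\le\frac{\sqrt L}2s^2+\frac q{\sqrt L}$ for all $s$, on $\Delta^r$ we have
\begin{equation}\label{eq:smooth}
0\le\varphi^L\le\hat\varphi\le\varphi^L+kq/\sqrt L .
\end{equation}
Let $\tilde\varphi$ be $\varphi^L$ rounded down to a multiple of $1/L^2$.

In the \emph{Lottery Game}, agent $v$ chooses $p_v\in\Delta_L$ and pays $c_v(p)=\sum_{f\ni v}\tilde\varphi_f(p_f)$. To obtain the outcome, one map $R$ is drawn publicly as in Lemma~\ref{lem:round}. Then each $v$ receives an independent label from $R(p_v)$.

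\head{The existence of pure Nash equilibria.}
When one agent moves, his cost changes by the same amount as $\tilde\Phi(p)=\sum_f\tilde\varphi_f(p_f)$. So $\tilde\Phi$ is an exact potential, and its minimizers are pure Nash equilibria.

\head{The Price of Anarchy.}
We prove the bound for correlated play as well. For any distribution $\sigma$ on profiles, the \emph{swap regret} of $v$ is
\[
\reg_v(\sigma)=\max_{\chi:\Delta_L\to\Delta_L}\E_{p\sim\sigma}\big[c_v(p)-c_v(\chi(p_v),p_{-v})\big].
\]
For a product distribution this is the ordinary regret.

\begin{theorem}\label{thm:upper}
Every distribution $\sigma$ on profiles of the Lottery Game satisfies
\[
\cost_I(\sigma)\le\rho\,\LP(I)+\beta|I|+\rho\Big(\frac{k(q+2)}{\sqrt L}|I|+L\sum_v\reg_v(\sigma)\Big).
\]
\end{theorem}

\begin{proof}
Let $\Phi(p)=\sum_f\varphi^L_f(p_f)$, and let $p^*$ be an optimal LP solution. By convexity and (\ref{eq:smooth}),
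\[
\E\,\Phi(p)\le\LP(I)+\sum_v\E\langle\nabla_v\Phi(p),\,p_v-p_v^*\rangle .
\]
Fix $v$, condition on $p_v$, and let $u=\E[\nabla_v\Phi(p)\mid p_v]$. Let $a$ maximize $u$ over the support of $p_v$, and let $b$ minimize $u$ over $D$. Then $\langle u,p_v-p_v^*\rangle\le u_a-u_b$.

Define $\chi(p_v)$ by moving mass $1/L$ from $a$ to $b$. The gradient of $\Phi$ in $p_v$ is $d_v\sqrt L$-Lipschitz. So this move lowers the conditional expectation of $\Phi$ by at least $(u_a-u_b)/L-d_vL^{-3/2}$. The change in $c_v$ differs from the change in $\Phi$ by at most $d_v/L^2$. Therefore
\[
\E\langle\nabla_v\Phi(p),\,p_v-p_v^*\rangle\le L\,\reg_v(\sigma)+2d_v/\sqrt L .
\]
Sum over $v$, using $\sum d_v\le k|I|$. The claim follows because Lemma~\ref{lem:round} and (\ref{eq:smooth}) give $\cost_I(\sigma)\le\rho\,(\E\Phi+kq|I|/\sqrt L)+\beta|I|$.
\end{proof}

Choosing $L$ large and then $\delta$ small proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}. Clearly (ii) implies (iii) and (iv).

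\subsection{Hard covering constraints}\label{sec:hard}

Let $\mathcal Q$ be a finite family of nonempty, upward closed sets $Q\subseteq\{0,1\}^r$ with $r\le k$. An instance has weights $w(v)>0$, and constraints $f$ that apply some $Q_f\in\mathcal Q$ to distinct agents. We seek a minimum weight set of agents whose indicator vector satisfies all constraints. The basic LP is
\[
\min\Big\{\sum_v w(v)p_v:\ p\in[0,1]^n,\ \ p_f\in\conv Q_f\ \text{ for all }f\Big\}.
\]
Note that $\conv Q$ is upward closed in $[0,1]^r$. Let $\rho$ be the integrality gap. Rounding at the threshold $1/k$ shows that $\rho\le k$.

Fix $\eta<1/(4k)$ with $1/\eta$ an integer, and let $\Lambda$ be the set of multiples of $\eta^2$ in $[0,1]$. Call $R:\Lambda\to\{0,1\}$ \emph{admissible} if, applied coordinatewise, it maps $\Lambda^r\cap\conv Q$ into $Q$ for every $Q\in\mathcal Q$.

\begin{lemma}\label{lem:round2}
There is a random admissible map with $\Pr[R(p)=1]\le\rho p$ for all $p\in\Lambda$.
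\end{lemma}

\begin{proof}
Take positive weights $w$ on $\Lambda$, and agents $(p,t)\in\Lambda\times[N]$ of weight $w(p)$. Apply each $Q$ to all tuples of distinct agents whose first coordinates form a point of $\conv Q$. This instance has a feasible set $X$ of weight at most $\rho N\sum w(p)p$.

Put $R(p)=0$ if at least $k$ agents $(p,t)$ lie outside $X$, and $R(p)=1$ otherwise. Given a point of $\Lambda^r\cap\conv Q$, represent it by distinct agents that lie outside $X$ wherever $R$ is $0$. Since $X$ is feasible and $Q$ is upward closed, $R$ is admissible.

Also $(N-k)\sum w(p)R(p)\le\rho N\sum w(p)p$. There are finitely many maps, so letting $N\to\infty$ gives an admissible $R$ with $\sum w(p)R(p)\le\rho\sum w(p)p$. By continuity this holds for all $w\ge0$, and the minimax theorem finishes the proof.
\end{proof}

\head{Game definition.}
In the \emph{Lottery Covering Game}, agent $v$ chooses $p_v\in[0,1]$ and pays
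\[
w(v)p_v+\sum_{f\ni v}M_f\operatorname{dist}(p_f,\conv Q_f)^2,\qquad M_f=\eta^{-2}\sum_{u\in f}w(u),
\]
where the distance is Euclidean. Let $\bar p_v=0$ if $p_v\le\eta$. Otherwise, let $\bar p_v$ be $\min\{1,(p_v+\eta^2)/(1-2k\eta)\}$ rounded up to $\Lambda$. The outcome is $\{v:R(\bar p_v)=1\}$, with $R$ drawn as in Lemma~\ref{lem:round2}.

\begin{theorem}\label{thm:coverupper}
This game has a pure Nash equilibrium. In every pure Nash equilibrium the outcome is always feasible, and its expected weight is at most $\frac{1+2\eta}{1-2k\eta}\rho\,\LP(I)$.
\end{theorem}

\begin{proof}
The function $\sum_v w(v)p_v+\sum_fM_f\operatorname{dist}(p_f,\conv Q_f)^2$ is an exact potential. It is convex and differentiable, so the pure equilibria are exactly its minimizers on $[0,1]^n$. Hence an equilibrium $p$ exists and has $\sum w(v)p_v\le\LP(I)$. The bound on the weight follows from $\bar p_v\le\frac{1+2\eta}{1-2k\eta}p_v$.

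Let $\pi^f$ be the point of $\conv Q_f$ nearest to $p_f$. Upward closure gives $\pi^f\ge p_f$. If $p_v<1$, then the derivative $w(v)-2\sum_{f\ni v}M_f(\pi^f_v-p_v)$ is nonnegative, so $\pi^f_v\le p_v+\eta^2$. This inequality is trivial if $p_v=1$.

Take a distribution on $Q_f$ with mean $\pi^f$. Condition it on being $0$ in all coordinates with $p_v\le\eta$, an event of probability at least $1-2k\eta$. The new mean is at most $\bar p_f$. Thus $\bar p_f\in\conv Q_f$, and admissibility gives feasibility.
\end{proof}

\section{Lower bounds on the Price of Anarchy}\label{sec:lower}

Write $\opt(I)=\OPT(I)/|I|$ and $\lp(I)=\LP(I)/|I|$. We show that every integrality gap reappears in every game.

\begin{theorem}\label{thm:lower}
For every instance $I$ and all $\eps,\delta>0$, there is a $c>0$ such that the following holds for infinitely many $n$. Consider any decentralized game on $n$ agents that
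\begin{enumerate}
\item[(a)] has at most $2^{cn}$ strategies per agent and always has a pure Nash equilibrium, or
\item[(b)] has at most $2^{c\sqrt n}$ strategies per agent.
\end{enumerate}
Then there are an instance $J$ and a $\delta$-equilibrium $\sigma$ of $J$ with
\begin{equation}\label{eq:bad}
\opt(J)\le\lp(I)+\eps,\qquad \cost_J(\sigma)\ge(\opt(I)-\eps)|J| .
\end{equation}
In case (a), $\sigma$ is pure and all but $\delta n$ agents play exact best responses.
\end{theorem}

This completes the proof of Theorem~\ref{thm:main}. Indeed, if (i) fails, then $\opt(I)-\eps>\rho(\lp(I)+\eps)+\beta+\eps$ for some $I$ and $\eps>0$. For this $\eps$, (\ref{eq:bad}) contradicts (\ref{eq:achieve}) for every $\delta>0$ and every game as in (iii) or (iv).

The plan is as follows. By counting, one profile $\sigma$ is an equilibrium of many random subinstances of a large host, and $\sigma$ is expensive. Each agent accepts certain lists of constraints, namely those for which he is content with $\sigma$. We need a subinstance with a cheap planted solution that almost all agents accept. The lists cannot be repaired one at a time, since they share constraints. Instead, we view the acceptance probability as a polynomial in the strength of the planting. We bound it from above for complex strengths, and conclude that it cannot be very small for all real strengths near $1$.

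\subsection{Random and planted instances}

Let $I$ have agents $[m]$ and $M$ constraints. Our agents will be $[m]\times[N]$, so $n=mN$. A \emph{copy} of a constraint on $i_1,\dots,i_r$ is the same function applied to some agents $(i_1,t_1),\dots,(i_r,t_r)$. Fix $\eta\in(0,1/4)$, and put $\gamma=\eta/(8Mk^2)$ and $T=\lceil\gamma N^2\rceil$.

\begin{lemma}\label{lem:host}
For large $N$ there is an instance $H$, consisting of at most $T$ copies of each constraint of $I$, in which any two constraints share at most one agent and
\[
|H|\ge(1-\eta)TM,\qquad |H_v|\le N\ \text{ for all }v,\qquad \opt(H)\ge\opt(I)-2\eta .
\]
\end{lemma}

\begin{proof}
Draw $T$ independent uniform copies of each constraint. A fixed assignment has expected cost at least $T\cdot\OPT(I)$, since choosing one random agent from each $\{i\}\times[N]$ gives an assignment of $I$. By Hoeffding's inequality and a union bound over the $|D|^n$ assignments, with probability $1-o(1)$ they all cost at least $T\cdot\OPT(I)-\eta TM$. The expected degrees are below $N/2$, so with probability $1-o(1)$ all degrees are at most $N$.

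Two given draws share two agents with probability at most $k^2/N^2$. The expected number of draws in such a pair is at most $(TM)^2k^2/N^2\le\eta TM/4$. With probability at least $3/4$ there are at most $\eta TM$ of them, and we delete these.
\end{proof}

Fix an optimal LP solution $(p_i,\lambda_f)$ of $I$. Every agent $v$ and constraint $e$ of $H$ inherits $p_v$ or $\lambda_e$ from its original. Then
\begin{equation}\label{eq:hostlp}
\sum_{e\in H}\E_{\lambda_e}\varphi_e\le T\cdot\LP(I)\le(\lp(I)+2\eta)|H| .
\end{equation}
Draw independent \emph{hidden labels} $x_v\sim p_v$, and put $g_e=\lambda_e(x_e)/\prod_{v\in e}p_v(x_v)$. We have $0\le g_e\le G$ for some $G\ge1$ depending only on $I$. Since $\lambda_e$ has marginals $p_v$,
\begin{equation}\label{eq:g}
\E[g_e\mid x_v]=1\ \text{ for }v\in e,\qquad \E[g_e\varphi_e(x_e)]=\E_{\lambda_e}\varphi_e .
\end{equation}

Set $\theta=1/(4G)$ and $\zeta=\eta\theta/(2k)$. Let $Z$ contain each agent with probability $\zeta$, independently of everything else. These are the agents whose regret we will not control. Put $h_e=g_e-1$ if $e$ avoids $Z$, and $h_e=0$ otherwise. Then
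\begin{equation}\label{eq:h}
\E[h_e\mid x_v,Z]=0\quad\text{for }v\in e .
\end{equation}
For $t\in\mathbb C$, define $\pi_e(t)=\theta(1+th_e)$. This lies in $[0,1]$ for real $t\in[-\theta,1]$. Also $|\Im\pi_e(t)|\le|\Im t|$.

A vector $y\in\{0,1\}^H$ selects a subinstance $H(y)$. Let $y_v$ be its restriction to $H_v$. The \emph{random} distribution $\nu$ keeps each constraint independently with probability $\theta$. The \emph{planted} distribution of strength $t\in[0,1]$ keeps $e$ independently with probability $\pi_e(t)$.

Given arbitrary sets $F_v\subseteq\{0,1\}^{H_v}$, let $A=\{y:y_v\in F_v\text{ for all }v\}$, and define the polynomial
\[
P_{x,Z}(t)=\sum_{y\in\{0,1\}^H}\ \prod_{e\in H}\pi_e(t)^{y_e}(1-\pi_e(t))^{1-y_e}\prod_{v\notin Z}\mathbf 1[y_v\in F_v].
\]
For $t\in[0,1]$, this is the planted probability that every agent outside $Z$ accepts. The next lemma is the heart of the paper.

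\begin{lemma}\label{lem:plant}
There is a constant $C=C(k,\theta,\eta)$ with the following property. If $\nu(A)\ge e^{-B}$, then for some $t\in[1-2\eta,1-\eta]$,
\[
\Pr_{x,Z}\big[P_{x,Z}(t)\ge e^{-CB}\big]\ge1/2 .
\]
\end{lemma}

\subsection{Planting with a complex parameter}

We first simulate a shared coin with a slightly complex bias. We use a genuine coin, which every agent sees with a small complex error.

\begin{lemma}\label{lem:coin}
For every $\kappa>0$ there is a $\tau=\tau(k,\kappa)>0$ with the following property. Let $r\le k$, $\Re\pi\in[0,1]$ and $|\Im\pi|\le\tau$. Then there are finitely valued complex random variables $z_j=Y+W_j$, $j\in[r]$, such that $Y\sim\Ber(\Re\pi)$, $|W_j|\le\kappa$, and
\[
\E\prod_{j\in S}z_j=\pi\quad\text{for all nonempty }S\subseteq[r].
\]
\end{lemma}

\begin{proof}
Work in the algebra $\mathbb C[X_1,\dots,X_r]/(X_1^2,\dots,X_r^2)$, and write $X_S=\prod_{j\in S}X_j$. Encode the moments of a random vector $z$ by $\E\prod_j(1+z_jX_j)=\E\exp(\sum_jz_jX_j)$. Adding independent vectors multiplies their encodings. Our target is
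\[
\mathcal M_\pi=1+\pi\Big(\prod_j(1+X_j)-1\Big),
\]
and $(Y,\dots,Y)$ has encoding $\mathcal M_{\Re\pi}$. The logarithmic series terminates, so $\log\mathcal M_\pi=\sum_{S\ne\emptyset}q_S(\pi)X_S$ for fixed polynomials $q_S$. With $b_S=q_S(\pi)-q_S(\Re\pi)$ we get
\[
\mathcal M_\pi=\mathcal M_{\Re\pi}\prod_{S\neq\emptyset}(1+b_SX_S).
\]
For each $S$, take uniformly random signs $(\xi_j)_{j\in S}$ subject to $\prod_j\xi_j=1$, and fix a complex root $b_S^{1/|S|}$. Let $W^S_j=b_S^{1/|S|}\xi_j$ for $j\in S$, and $W^S_j=0$ otherwise. The product of the signs over a nonempty proper subset of $S$ has mean zero, so $W^S$ has encoding $1+b_SX_S$.

Take $Y$ and all the $W^S$ independent, and let $W=\sum_SW^S$. As $\tau\to0$, all $b_S$ tend to $0$ uniformly, which gives $|W_j|\le\kappa$.
\end{proof}

Such errors can increase the $k$-th moment of a function of the coin. The increase is cancelled if the coin is occasionally replaced by its mean.

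\begin{lemma}\label{lem:contract}
For every $\alpha\in(0,1]$ there is a $\kappa=\kappa(k,\theta,\alpha)>0$ with the following property. Let $Y\sim\Ber(\theta)$, and let $W$ be a complex random variable, possibly dependent on $Y$, with $\E W=0$ and $|W|\le\kappa$. Let $z$ equal $\theta$ with probability $\alpha'\ge\alpha$, and otherwise be distributed as $Y+W$. Then
\[
\E|\ell(z)|^k\le\E|\ell(Y)|^k\quad\text{for every complex affine function }\ell .
\]
\end{lemma}

\begin{proof}
Constant functions are trivial, so by scaling we may assume $\ell(z)=a+(z-\theta)$. Put
\[
\psi(w)=|a+w|^k-|a|^k-k|a|^{k-2}\Re(\bar aw).
\]
By convexity, $\psi\ge0$. Since $\E(Y-\theta)=\E W=0$, it suffices to show $(1-\alpha)\E\psi(Y-\theta+W)\le\E\psi(Y-\theta)$.

On $\mathbb R^2$, the Hessian of $|u|^k$ has eigenvalues $k|u|^{k-2}$ and $k(k-1)|u|^{k-2}$. Hence $\|\nabla\psi(w)\|\le C_1(1+|a|)^{k-2}$ for $|w|\le2$, where $C_1=C_1(k)$. Taylor's formula also gives
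\[
\E\psi(Y-\theta)\ge\theta\,\psi(1-\theta)\ge\theta k(1-\theta)^2\int_0^1(1-s)\,|a+s(1-\theta)|^{k-2}\,ds\ge C_2(1+|a|)^{k-2}
\]
with $C_2=C_2(k,\theta)>0$. For the last step, note that the integral divided by $(1+|a|)^{k-2}$ is positive and continuous in $a$, and tends to $1/2$ as $|a|\to\infty$.

Take $\kappa=\min\{1,\alpha C_2/C_1\}$. Then $\E\psi(Y-\theta+W)\le(1+\alpha)\E\psi(Y-\theta)$, which suffices.
\end{proof}

Let $\kappa$ come from Lemma~\ref{lem:contract} with $\alpha=\zeta^{k-1}$, and let $\tau$ come from Lemma~\ref{lem:coin}. Define
\[
\Omega=\{t\in\mathbb C:\ -\theta<\Re t<1,\ |\Im t|<\tau\}.
\]
This rectangle does not depend on $N$.

We use Finner's inequality \cite{Finner} in the following form. If $\Psi_1,\dots,\Psi_n$ are functions of independent random variables, and each variable affects at most $k$ of them, then $\E\prod_v|\Psi_v|\le\prod_v(\E|\Psi_v|^k)^{1/k}$.

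\begin{lemma}\label{lem:complex}
For all sets $F_v$ and all $t\in\Omega$, we have $\E_{x,Z}\log|P_{x,Z}(t)|\le0$.
\end{lemma}

\begin{proof}
Given $x$ and $Z$, define variables $z_{v,e}$ for $v\in e\setminus Z$, independently for different constraints $e$.
\begin{itemize}
\item If $e\setminus Z=\{v\}$, put $z_{v,e}=\theta$. Here $e$ meets $Z$ or is unary, so $h_e=0$ and $\pi_e(t)=\theta$.
\item If $|e\setminus Z|\ge2$, take the variables of Lemma~\ref{lem:coin} for $\pi=\pi_e(t)$.
\end{itemize}
In both cases, $\E\prod_{v\in S}z_{v,e}=\pi_e(t)$ for every nonempty $S\subseteq e\setminus Z$.

Let $f_v$ be the multilinear polynomial that agrees with the indicator of $F_v$ on $\{0,1\}^{H_v}$, and let $z_v=(z_{v,e})_{e\in H_v}$. We claim that
\[
P_{x,Z}(t)=\E_z\prod_{v\notin Z}f_v(z_v).
\]
Indeed, the product is a linear combination of monomials $\prod_e\prod_{v\in S_e}z_{v,e}$. Such a monomial has expectation $\prod_{e:S_e\ne\emptyset}\pi_e(t)$. The same value results if we substitute $y_e$ for $z_{v,e}$ and sum with the weights in the definition of $P_{x,Z}$.

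Each constraint has at most $k$ agents, so Finner's inequality gives
\[
\log|P_{x,Z}(t)|\le\frac1k\sum_{v\notin Z}\log\E_z|f_v(z_v)|^k .
\]
We now average each term over $x$ and $Z$. By Jensen's inequality, it suffices to prove
\begin{equation}\label{eq:star}
\E\big[\,|f_v(z_v)|^k\ \big|\ x_v,\ v\notin Z\,\big]\le1 .
\end{equation}
Under this conditioning the coordinates of $z_v$ are independent, because the constraints in $H_v$ share no agent other than $v$.

Consider one $e\in H_v$. With probability $\zeta^{|e|-1}\ge\alpha$, all its other agents lie in $Z$, and then $z_{v,e}=\theta$. On the complementary event, $z_{v,e}=Y+W$ with $|W|\le\kappa$. That event depends only on $Z$. So, conditionally on it, (\ref{eq:h}) gives
\[
\Pr[Y=1]=\E\Re\pi_e(t)=\theta,\qquad \E W=i\,\E\Im\pi_e(t)=0 .
\]
Thus $z_{v,e}$ satisfies the hypothesis of Lemma~\ref{lem:contract}.

Since $f_v$ is affine in each coordinate, we may replace the coordinates one at a time by independent $\Ber(\theta)$ variables without decreasing the left side of (\ref{eq:star}). At the end $f_v$ takes values in $\{0,1\}$, which proves (\ref{eq:star}).
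\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plant}]
For all $x$ and $Z$ we have $P_{x,Z}(0)\ge\nu(A)\ge e^{-B}$. Hence $U(t)=\E_{x,Z}\log|P_{x,Z}(t)|$ is a finite average of logarithms of moduli of nonzero polynomials, and so it is subharmonic. It satisfies $U(0)\ge-B$, and $U\le0$ on $\Omega$ by Lemma~\ref{lem:complex}.

Let $K=[1-2\eta,1-\eta]\subset\Omega$. Let $\omega$ be the harmonic function on $\Omega\setminus K$ with boundary values $1$ on $K$ and $0$ on $\partial\Omega$. It exists because both boundary components are nondegenerate continua (see \cite[Chapter 4]{Ransford}). The value $\omega(0)$ is positive and depends only on $k,\theta,\eta$.

Let $t$ maximize $U$ on $K$. The maximum principle gives $U\le U(t)\,\omega$ on $\Omega\setminus K$. Evaluating at $0$ yields $U(t)\ge-B/\omega(0)$. For this real $t$, the random variable $-\log P_{x,Z}(t)$ is nonnegative. Markov's inequality proves the lemma with $C=2/\omega(0)$.
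\end{proof}

\subsection{Arbitrary decentralized games}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $\eta$ small in terms of $\eps,\delta,k$, then $c$ small, and finally $N$ large.

\head{A popular profile.}
In case (a), let $\mathcal P$ be the set of pure profiles. Then $\log|\mathcal P|\le cn^2$.

In case (b), we use a theorem of Babichenko, Barman and Peretz \cite{BBP}. It applies to every $n$-player game with at most $s$ strategies per player and payoffs in $[0,1]$. For any integer $b>8\eta^{-2}\ln(8ns/\eta)$, there is a mixed profile with all regrets at most $\eta$, in which every player mixes uniformly over a multiset of $b$ strategies. We apply it to the costs $c_v/d_v$ (taken as $0$ if $d_v=0$), with $s=2^{c\sqrt n}$ and the least such $b$. Let $\mathcal P$ be the set of all profiles of such uniform mixtures. Then $\log|\mathcal P|\le nb\ln s\le(8c^2\eta^{-2}+o(1))n^2$.

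Put $B=\log|\mathcal P|$. Since $|H|\ge\gamma n^2/(2m^2)$, for small $c$ we have in both cases
\begin{equation}\label{eq:B}
CB\le\eta^2\theta^2|H| .
\end{equation}
Call $v$ \emph{content} if his regret is $0$ in case (a), or at most $\eta d_v$ in case (b). Every instance $H(y)$ has a profile in $\mathcal P$ with which all agents are content. So a single $\sigma\in\mathcal P$ does this for a set of $y$ of $\nu$-measure at least $e^{-B}$.

The game is decentralized, so whether $v$ is content with $\sigma$ depends only on $y_v$. Let $F_v$ be the set of those $y_v$ for which he is. Then $\nu(A)\ge e^{-B}$. Take $t$ from Lemma~\ref{lem:plant}.

\head{A typical planted instance.}
Let $w_e\in[0,1]$ be the expected value of $\varphi_e$ in the outcome of $\sigma$. It does not depend on $x$, $Z$ or $y$, and $\sum_ew_e\ge\OPT(H)$. Draw $x$ and $Z$, then draw $y$ from the planted distribution of strength $t$. Consider
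\[
\Sigma_0=\sum_ey_e,\qquad \Sigma_1=\sum_ey_ew_e,\qquad \Sigma_2=\sum_ey_e\varphi_e(x_e).
\]
These are the size of $H(y)$, the cost of $\sigma$ in it, and the cost of $x$ in it. By (\ref{eq:h}) and Lemma~\ref{lem:host},
\[
\E\Sigma_0=\theta|H|,\qquad \E\Sigma_1\ge(\opt(I)-2\eta)\,\theta|H| .
\]
Put $t_e=t(1-\zeta)^{|e|}\ge1-3\eta$. By (\ref{eq:g}),
$\E[y_e\varphi_e(x_e)]=\theta\big(t_e\E_{\lambda_e}\varphi_e+(1-t_e)\E\varphi_e(x_e)\big)$.
So (\ref{eq:hostlp}) gives
\[
\E\Sigma_2\le(\lp(I)+5\eta)\,\theta|H| .
\]

Each $\E[\Sigma_j\mid x,Z]$ is a sum of $|H|$ terms in $[0,1]$, and terms of disjoint constraints are independent. Its variance is therefore at most $kN|H|=o(|H|^2)$. By Chebyshev's inequality, with probability $1-o(1)$ all three conditional means are within $\eta\theta|H|$ of the unconditional ones. Similarly, with probability $1-o(1)$,
\[
|Z|\le2\zeta n\le\eta n,\qquad \sum_{v\in Z}|H_v|\le2k\zeta|H|=\eta\theta|H| .
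\]
By Lemma~\ref{lem:plant}, we can fix $x$ and $Z$ with all these properties and with $P_{x,Z}(t)\ge e^{-CB}$.

Now the $y_e$ are independent. By Hoeffding's inequality, the probability that some $\Sigma_j$ deviates from its conditional mean by more than $\eta\theta|H|$ is at most $6\exp(-2\eta^2\theta^2|H|)$. By (\ref{eq:B}), this is less than $P_{x,Z}(t)$. Hence there is a $y$ with no such deviation for which all agents outside $Z$ are content. The instance $J=H(y)$ satisfies
\[
\big||J|-\theta|H|\big|\le2\eta\theta|H|,\qquad
\cost_J(\sigma)\ge(\opt(I)-4\eta)\theta|H|,\qquad
\OPT(J)\le(\lp(I)+7\eta)\theta|H| .
\]
An agent in $Z$ has regret at most $|H_v|$, so the total regret is at most $\eta k|J|+\eta\theta|H|\le(k+2)\eta|J|$. All claims follow when $\eta$ is small.
\end{proof}

The exceptional agents can be traded for small errors in everybody's data. This variant needs only concentration of measure.

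\begin{theorem}\label{thm:noisy}
In case (a), for small enough $c$, there are also an instance $J$ and a pure profile $\sigma$ satisfying (\ref{eq:bad}) such that every agent $v$ plays an exact best response for some list differing from $J_v$ in at most $\delta|J|/n$ constraints.
\end{theorem}

In particular, if one constraint changes an agent's cost by $O(1)$, then \emph{every} agent has regret $O(\delta)$ times the average degree.

\begin{proof}
Take $\sigma$ and $F_v$ as above, and a small $\xi>0$. Let $X=\{v:\nu(y_v\in F_v)<e^{-\xi^3n}\}$. Finner's inequality gives $e^{-B}\le\prod_v\nu(y_v\in F_v)^{1/k}$, so $|X|\le\xi n$ when $c$ is small.

Draw $x$, and draw $y$ with $t=1$ and $Z=\emptyset$. By (\ref{eq:g}), and since the constraints in $H_v$ share only $v$, each $y_v$ has the same law as under $\nu$. For $v\notin X$, McDiarmid's inequality shows that $y_v$ has Hamming distance more than $\xi n$ from $F_v$ with probability at most $e^{-\xi^2n}/\nu(y_v\in F_v)\le e^{-(\xi^2-\xi^3)n}$. So with probability $1-o(1)$ this happens for no $v\notin X$, and the three sums $\Sigma_j$ are within $o(|H|)$ of their means. These means obey the same bounds as before.

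Finally, overwrite $y$ on all constraints meeting $X$ by a fixed member of $A$. Now all agents in $X$ accept. Each other $y_v$ changes in at most $\xi n$ coordinates, and each $\Sigma_j$ changes by at most $\xi n^2$. Since $\theta|H|\ge\theta\gamma n^2/(2m^2)$, a small enough $\xi$ gives the claim.
\end{proof}

\subsection{Anonymous local games}

We return to the hard constraints of Section~\ref{sec:hard}. View an instance as its agent--constraint incidence graph. The graph is marked with weights, relations, positions within constraints, and a numbering of each agent's constraints.

A game is \emph{anonymous and local} if the following holds for some radius $\ell$. The isomorphism type of the ball of radius $\ell$ around $v$ determines the strategy set of $v$, which may be infinite. Together with the strategies played in the ball, it also determines his cost and his probability of being selected. We require that pure Nash equilibria always exist, and that their outcomes are always feasible. The following theorem and Theorem~\ref{thm:coverupper} prove Theorem~\ref{thm:cover}.

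\begin{theorem}\label{thm:anon}
For every instance $I$, every anonymous local game has pure price of anarchy at least $\OPT(I)/\LP(I)$.
\end{theorem}

\begin{proof}
Fix $\eta>0$. Replace each agent of $I$ by a class of $N$ agents of the same weight, and draw $KN$ uniform copies of each constraint, where $K$ is a large constant. By Chernoff's bound and a union bound, the following holds with probability $1-o(1)$. For every constraint, and all subsets of size at least $\eta N$ of its classes, at least $\eta^kKN/2$ copies lie within these subsets.

The expected number of cycles of length at most $2\ell+1$ in the incidence graph is $O(1)$. Deleting $o(N)$ constraints gives an instance $H$ without such cycles, in which all these choices of subsets still contain a copy. Clearly $\LP(H)\le N\cdot\LP(I)$.

Given a feasible set $X$ of $H$, select $i$ in $I$ unless at least $\eta N$ agents of its class lie outside $X$. Every constraint of $I$ has a copy that avoids $X$ in all unselected classes. By upward closure, the selection is feasible. Thus $\OPT(H)\ge(1-\eta)N\cdot\OPT(I)$.

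Take a rational optimal LP solution $p$ of $H$. Choose $L$ so that every $Lp_v$ is an integer and every $p_e$ is the average of $L$ tuples from $Q_e$. Replace each agent $v$ by $L$ clones, and label $Lp_v$ of them by $1$ and the others by $0$. Replace each constraint $e$ by $L$ clones, one for each of its tuples. For each $v\in e$, match the clones of $e$ bijectively to the clones of $v$ so that the labels agree. The labels are feasible for the resulting instance $J$, so $\OPT(J)\le L\cdot\LP(H)$.

Since $H$ has no short cycles, the projection from $J$ to $H$ is an isomorphism on every ball of radius $\ell$. Let every clone play the strategy of his original in a pure equilibrium of $H$. This is an equilibrium of $J$, and its expected weight is at least $L\cdot\OPT(H)$. The ratio is at least $(1-\eta)\OPT(I)/\LP(I)$, and $\eta$ was arbitrary.
\end{proof}

\section{Convergence to Nash equilibrium}\label{sec:dyn}

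Consider the Lottery Game of Section~\ref{sec:csp}. Given $\eps$, fix $L$ with $\rho k(q+2)/\sqrt L\le\eps/2$.

\begin{theorem}\label{thm:dyn}
From any profile and in any order, every sequence of strictly improving moves has length at most $L^2|I|$. A maximal sequence ends in a Nash equilibrium of cost at most $\rho\,\OPT(I)+(\beta+\eps)|I|$. Under simultaneous no-swap-regret learning, the same bound holds for the average cost after a number of rounds independent of $I$.
\end{theorem}

\begin{proof}
The potential $\tilde\Phi$ lies in $[0,|I|]$ and is a multiple of $1/L^2$. Each improving move lowers it. Theorem~\ref{thm:upper} bounds the cost of the final profile.

For learning, let $s=|\Delta_L|$. Blum and Mansour \cite{BM} give an algorithm for $s$ actions with losses in $[0,1]$ whose swap regret after $T$ rounds is $O(\sqrt{Ts\log s})$. Let each agent run it on his expected costs divided by $d_v$. The average $\sigma$ of the $T$ mixed profiles has $\sum_v\reg_v(\sigma)=O(k|I|\sqrt{s\log s/T})$. Now apply Theorem~\ref{thm:upper}.
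\end{proof}

\section{Conclusions and further research}\label{sec:concl}

For constraint satisfaction, robust guarantees for decentralized games and rounding guarantees for the basic LP coincide. A constant number of strategies is as good as a subexponential number, and neither names nor a view of all strategies help the designer.

Our general lower bound concerns $\delta$-equilibria for fixed $\delta>0$. For exact equilibria, we have proved it only for anonymous local games. It remains open whether a game with names and few strategies can beat the LP at its exact pure equilibria. By Theorems~\ref{thm:lower} and~\ref{thm:noisy}, its advantage would be destroyed both by a small fraction of discontented agents and by small errors in the data. To exclude it, it would suffice to prove Lemma~\ref{lem:plant} with $Z=\emptyset$.

We also do not know whether $\sqrt n$ can be replaced by $n$ in Theorem~\ref{thm:main}(iv), or whether the upper bound extends to coarse correlated equilibria. Finally, metric facility location and Steiner tree, also proposed in \cite{PVV}, are not given by a finite family of constraints of bounded arity. It would be interesting to identify the relaxations that govern their games.

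\begin{thebibliography}{99}
\small
\bibitem{AGM} K.~J. Ahn, S.~Guha, and A.~McGregor. Graph sketches: sparsification, spanners, and subgraphs. In \emph{PODS}, 2012.
\bibitem{Angluin} D.~Angluin. Local and global properties in networks of processors. In \emph{STOC}, 1980.
\bibitem{BBP} Y.~Babichenko, S.~Barman, and R.~Peretz. Empirical distribution of equilibrium play and its testing application. arXiv:1310.7654, Corollary~1.
\bibitem{BR} Y.~Babichenko and A.~Rubinstein. Communication complexity of approximate Nash equilibria. In \emph{STOC}, 2017.
\bibitem{BKPS} M.-F. Balcan, S.~Krehbiel, G.~Piliouras, and J.~Shin. Near optimality in covering and packing games by exposing global information. Preprint, 2011.
\bibitem{BM} A.~Blum and Y.~Mansour. From external to internal regret. \emph{J. Mach. Learn. Res.}, 8, 2007.
\bibitem{BE} P.~Borwein and T.~Erd\'elyi. Littlewood-type problems on subarcs of the unit circle. \emph{Indiana Univ. Math. J.}, 46, 1997.
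\bibitem{CPP} K.~Censor-Hillel, A.~Paz, and M.~Perry. Approximate proof-labeling schemes. \emph{Theoret. Comput. Sci.}, 811, 2020.
\bibitem{DKM} V.~Dalmau, A.~Krokhin, and R.~Manokaran. Towards a characterization of constant-factor approximable finite-valued CSPs. arXiv:1610.01019.
\bibitem{DKT} P.~D\"utting, T.~Kesselheim, and \'E.~Tardos. Algorithms as mechanisms: the price of anarchy of relax-and-round. In \emph{EC}, 2015.
\bibitem{EG} Y.~Emek and Y.~Gil. Twenty-two new approximate proof labeling schemes. arXiv:2007.14307.
\bibitem{FMW} Y.~Fei, D.~Minzer, and S.~Wang. A dichotomy theorem for multi-pass streaming CSPs. arXiv:2509.11399.
\bibitem{FF} L.~Feuilloley and P.~Fraigniaud. Error-sensitive proof-labeling schemes. arXiv:1705.04144.
\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20, 1992.
\bibitem{Gairing} M.~Gairing. Covering games: approximation through non-cooperation. In \emph{WINE}, 2009.
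\bibitem{GW} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{J. ACM}, 42, 1995.
\bibitem{KMTV} A.~Kumar, R.~Manokaran, M.~Tulsiani, and N.~K. Vishnoi. On LP-based approximability for strict CSPs. In \emph{SODA}, 2011.
\bibitem{LM} N.~Li and J.~R. Marden. Designing games for distributed optimization. \emph{IEEE J. Sel. Top. Signal Process.}, 7, 2013.
\bibitem{PVV} G.~Piliouras, T.~Valla, and L.~A. V\'egh. LP-based covering games with low price of anarchy. In \emph{WINE}, 2012.
\bibitem{Ransford} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{Rsmooth} T.~Roughgarden. Intrinsic robustness of the price of anarchy. In \emph{STOC}, 2009.
\bibitem{Rbarrier} T.~Roughgarden. Barriers to near-optimal equilibria. In \emph{FOCS}, 2014.
\bibitem{STV} N.~G. Singer, M.~Tulsiani, and S.~Velusamy. Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731.
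\bibitem{SB} V.~Singh and P.~N. Brown. Deriving the pure price of anarchy for networked resource allocation games. arXiv:2609.12077.
\bibitem{Yoshida} Y.~Yoshida. Optimal constant-time approximation algorithms and (unconditional) inapproximability results for every bounded-degree CSP. In \emph{STOC}, 2011.
\end{thebibliography}

\end{document}
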